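\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Fbar}{{\overline{\mathbb F}_p}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}
\title[Dynamical Mordell--Lang for Skew Products]{The Dynamical Mordell--Lang Problem for Skew Products in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
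Let $f$ be a rational function of degree $d \ge 2$ in characteristic $p$. We prove the Ghioca--Scanlon conjecture for all subvarieties of $\PP^1 \times \PP^r$ and all skew-linear maps over $f$. When $f$ is not dynamically affine, we prove that return sets are finite unions of arithmetic progressions for two nonlinear classes: separable endomorphisms of $\PP^2$ acting by $f$ on a pencil of lines, and separable skew products of $\PP^1 \times \PP^1$ over $f$ with fibre degree less than $d$.
\end{abstract}

\maketitle

Let $K$ be a field of characteristic $p > 0$, and let $\Phi$ be a rational self-map of a variety $X$ over $K$. Suppose the orbit of $P \in X(K)$ avoids the indeterminacy locus. The {\em return set} of a closed subset $V \subset X$ is
\begin{equation*}
R(V) \ := \ \{ n \in \NN : \Phi^n(P) \in V \} \ .
\end{equation*}
These data involve finitely many coefficients, so we will always take $K$ to be finitely generated over $\FF_p$, and infinite.

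In characteristic $0$, the dynamical Mordell--Lang conjecture predicts that $R(V)$ is a finite union of arithmetic progressions (a single integer counts as a progression). In characteristic $p$ this fails even for linear maps. Following Derksen \cite{De}, call a subset of $\NN$ {\em $p$-normal} if it differs by a finite set from a finite union of arithmetic progressions and sets
\begin{equation*}
\NN \cap \{ c_0 + c_1 q^{k_1} + \cdots + c_s q^{k_s} : k_1, \ldots, k_s \in \NN \} \ ,
\end{equation*}
where $q$ is a power of $p$, each $(q-1)c_i \in \ZZ$, and $\sum c_i \in \ZZ$. Derksen proved that the zero set of a linear recurrence with constant coefficients is $p$-normal.

Ghioca and Scanlon conjectured that all return sets are built from progressions and such sums of powers of $p$ (\cite{BGT}, Conjecture 13.2.0.1). Xie and Yang \cite{XY1}, \cite{XY2} found counterexamples coming from algebraic groups, and two problems remain. One is to determine the maps for which the conjecture holds. The other is to show that, away from algebraic groups, the characteristic $0$ statement holds unchanged, as Xie and Ghioca--Scanlon have suggested (\cite{Xi2}, \S4).

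Positive results are known for various self-maps of semiabelian varieties \cite{Gh}, \cite{CGSZ}, and for totally inseparable liftings of Frobenius \cite{Ya}. Xie and Yang \cite{XY2} treat systems in which two heights grow at different rates. In particular, their Theorem 1.8 shows that taking the direct product with a faster map of a curve does not change the type of the return sets.

Here we consider skew products, whose action on the fibres varies with the base point. For these, the heights of the two coordinates typically grow at the same rate. When the action on the fibres is linear, we obtain the conjecture for every subvariety.

\begin{theorem} \label{LinearThm}
Let $f \in K(x)$ have degree $d \ge 2$, let $A \in \PGL_{r+1}(K(x))$, and put
\begin{equation*}
\Phi(x,y) \ = \ \big(f(x), A(x)y\big) \qquad \text{on } \PP^1 \times \PP^r \ .
\end{equation*}
Let $P = (a,b)$, where $A$ is defined and invertible at each $f^n(a)$. Then $R(V)$ is $p$-normal for every closed subset $V$. If $f$ and $A$ are defined over a finite field, then $R(V)$ is a finite union of arithmetic progressions.
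\end{theorem}

In characteristic $0$, skew-linear maps were treated by Ghioca and Xie \cite{GX}. Taking $A$ to be a companion matrix acting on affine $r$-space extends Derksen's theorem to variable coefficients:

\begin{corollary} \label{RecurrenceCor}
Let $f \in K(x)$ have degree $d \ge 2$, and put $a_n = f^n(a)$. Suppose $c_0, \ldots, c_{r-1} \in K(x)$ have no pole at any $a_n$, and $c_0$ has no zero at any $a_n$. If
\begin{equation*}
u_{n+r} \ = \ c_{r-1}(a_n) u_{n+r-1} + \cdots + c_0(a_n) u_n \qquad (n \ge 0) \ ,
\end{equation*}
then $\{n : u_n = 0\}$ is $p$-normal.
\end{corollary}

For nonlinear fibres we address the second problem. We call a separable $f$ {\em dynamically affine} if, over $\Kbar$, one has $\pi \circ \varphi = f \circ \pi$, where $\varphi$ is an endomorphism of a connected one-dimensional algebraic group $G$ followed by a translation, and $\pi : G \to \PP^1$ induces a Galois extension of function fields. Power maps, Chebyshev polynomials, Latt\`es maps, and additive and subadditive polynomials arise in this way (see \cite{Br}).

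\begin{theorem} \label{MainThm}
Let $f \in K(x)$ have degree $d \ge 2$, and assume it is separable and not dynamically affine. Let $\Phi$ be a separable map of one of the following kinds:

$(A)$ an endomorphism of\, $\PP^2$ of the form
\begin{equation*}
[\,f_0(X_0,X_1) : f_1(X_0,X_1) : g(X_0,X_1,X_2)\,] \ , \quad \text{where } f = [f_0:f_1] \ ;
\end{equation*}

$(B)$ a rational map $(f(x), g(x,y))$ of\, $\PP^1 \times \PP^1$, with $1 \le \deg_y(g) < d$.

\noindent Then every return set of\, $\Phi$ is a finite union of arithmetic progressions.
\end{theorem}

Wild ramification is allowed, and $f$ may be isotrivial or postcritically finite. Some hypothesis on $f$ is needed (see \S\ref{ExamplesSection}). We do not treat nonlinear fibres over a dynamically affine or inseparable base, or fibre degree at least $d$ outside case $(A)$.

A curve meeting an orbit infinitely often has a tower of preimages with the same property. Applying a Diophantine finiteness theorem to that tower is a method from characteristic $0$, used in \cite{GTZ} and \cite{Xi1}; for recent work on split maps see \cite{XYZ} and \cite{SY}. We will show that the curves in the tower have genus at most $1$, and bound their degrees with the following factorization theorem. Fix $x_0$ transcendental over $K$, and choose $x_1, x_2, \ldots$ with $f(x_{i+1}) = x_i$. Say that a finite extension has {\em steps at most $D$} if it is a succession of extensions of degree at most $D$.

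\begin{theorem} \label{FieldThm}
Let $f$ be as in Theorem {\rm \ref{MainThm}}, and let $D \ge d$. There is a constant $\ell$ with the following property. Let $B/K(x_0)$ be a finite separable extension with steps at most $D$, such that every $B(x_i)$ is regular over $K$ and has geometric genus at most $1$. If $[B:K(x_0)] \ge \ell$, then $x_1 \in B$.
\end{theorem}

Over the complex numbers, Pakovich has studied low genus fibre products with iterates, and related them to Galois closures of genus at most $1$ (\cite{Pa1}, \cite{Pa2}). We use that idea, with Castelnuovo's inequality and finite group actions taking the place of orbifolds.

Section 1 collects the facts we need about heights and rational points. Section 2 contains lemmas on isogenies and a criterion for $f$ to be dynamically affine. Theorems \ref{LinearThm}, \ref{FieldThm} and \ref{MainThm} are proved in Sections 3, 4 and 5 respectively, and Section 6 gives examples.

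\section{Heights and Rational Points} \label{BackgroundSection}

A normal projective model of $K$ makes it a product formula field, and gives a Weil height $h$ on $\PP^r(\Kbar)$ (see \cite{La}, Chapters 3 and 4). The constant field is finite, so only finitely many points have bounded height and bounded degree over $K$. We use the following standard properties.

\begin{itemize}
\item[(H1)] The height attached to a line bundle on a projective variety is bounded below outside the zero locus of any global section.
\item[(H2)] If $x, y$ are functions on an irreducible curve, with $x$ nonconstant, then $h(y(Q))/h(x(Q)) \to \deg(y)/\deg(x)$ as $h(x(Q)) \to \infty$.
\item[(H3)] The canonical height of $f$ satisfies $\hat h = h + O(1)$ and $\hat h \circ f = d \cdot \hat h$. It vanishes exactly at the preperiodic points.
\end{itemize}

Let $\Phi(x,y) = (f(x), g_x(y))$, where $g_x$ is an endomorphism of $\PP^r$ of degree $e$ for all $x$ outside a finite set $\Sigma \subset \PP^1(\Kbar)$. Write $P_n = \Phi^n(P) = (a_n,b_n)$. For $x \notin \Sigma$ one has $h(g_x(y)) \le e \cdot h(y) + O(h(x)+1)$. If $e < d$ and $a = a_0$ is not preperiodic, summing a geometric series gives $h(b_n) = O(d^n)$. Hence there is a constant $\kappa$ with
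\begin{equation} \label{Growth}
h(b_n) \ \le \ \kappa \cdot h(a_n) \qquad \text{for all large } n \ .
\end{equation}
Inequality (\ref{Growth}) also holds in case $(A)$ of Theorem \ref{MainThm}, in the coordinates $x = X_1/X_0$, $y = X_2/X_0$, because heights on $\PP^2$ are $O(d^n)$ along any orbit.

A curve in $\PP^1 \times \PP^1$ is {\em horizontal} if its first projection is nonconstant.

\begin{lemma} \label{NorthcottLemma}
Consider a set of irreducible horizontal curves in $\PP^1 \times \PP^1$, of bounded bidegree and defined over extensions of $K$ of bounded degree. Suppose that for infinitely many $\xi \in \PP^1(\Kbar)$, the points of these curves above $\xi$ have height bounded in terms of $\xi$. Then the set is finite.
\end{lemma}

\begin{proof}
If the bidegrees are at most $(\delta,\delta)$, two distinct curves share at most $2\delta^2$ points. Fix $2\delta^2+1$ of the points $\xi$. Each curve is determined by its points above them, and those points lie in a fixed finite set.
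\end{proof}

We also need the theorems of Samuel, de Franchis and Severi on curves of genus at least $2$ (see \cite{Sa}, and \cite{Ka} for the third statement).

\begin{itemize}
\item[(S1)] A geometrically integral curve over $K$ of geometric genus at least $2$ with infinitely many $K$-points is birational over $\Kbar$ to a curve defined over $\Fbar$.
\item[(S2)] If $Y$ is a smooth projective curve of genus at least $2$ over a finite subfield of $K$, then $Y(K) \setminus Y(K^p)$ is finite. Consequently $Y(K) \setminus Y(K^{p^j})$ is finite for each $j$.
\item[(S3)] A one-variable function field over an algebraically closed field has only finitely many subfields of genus at least $2$ over which it is separable.
\item[(S4)] A nonconstant $\Kbar$-morphism between smooth projective curves defined over $\Fbar$ is itself defined over $\Fbar$, if the target has genus at least $2$.
\end{itemize}

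Statement (S4) holds because such a morphism has no infinitesimal deformations. We note a consequence of (S3). If $Y$ is defined over $\Fbar$, then each subfield of $\Kbar(Y)$ as in (S3) is obtained from a subfield of $\Fbar(Y)$ by extending constants. Indeed, spread the corresponding quotient map out over an $\Fbar$-variety. Its specializations induce only finitely many equivalence relations on $Y$, so the relation is constant in the family.

\section{Preliminary Lemmas} \label{LemmaSection}

In this section $k$ is an algebraically closed field of characteristic $p$, and function fields are in one variable over $k$. Recall that a subfield of a function field of genus at most $1$ again has genus at most $1$.

\begin{definition}
A {\em group curve} is a curve isomorphic to $\GG_a$, $\GG_m$, or an elliptic curve. An {\em isogeny} of group curves is a separable surjective homomorphism followed by a translation. An {\em isogeny tower} is an infinite chain of function fields $T_0 \subsetneq T_1 \subsetneq \cdots$ induced by a chain of isogenies.
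\end{definition}

The group of translations of a group curve does not depend on a choice of origin. Isogenies are exactly the quotients by finite groups of translations, so they are abelian covers. A composite of isogenies is an isogeny. In an isogeny tower, the group curve of $T_i$ consists of the places of $T_i$ which are unramified in $\bigcup T_j$. It is therefore determined by the fields.

By Dickson's classification (see \cite{VM}), a finite subgroup of $\PGL_2(k)$ of order greater than $60$ has one of the following types:
\begin{enumerate}
\item cyclic or dihedral;
\item $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$, with $q \ge 5$;
\item $U \rtimes \mu$, where $U \ne 0$ is an additive subgroup of $k$ and $\mu \subset k^\times$ acts by multiplication.
\end{enumerate}
A finite abelian subgroup $\Delta$ of order greater than $4$ is conjugate either to a group of maps $z \mapsto \zeta z$ or to a group of maps $z \mapsto z + \alpha$. So the complement of its fixed points is a group curve, on which $\Delta$ acts freely by translations. If $\Delta$ acts faithfully on a smooth projective curve $Y$ of genus $0$, we denote this complement by $Y_\Delta$. If $Y$ has genus $1$ we put $Y_\Delta = Y$.

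\begin{lemma} \label{EquivariantLemma}
Let $u : Y' \to Y$ be a separable cover of degree at most $D$, between smooth projective curves of genus at most $1$. Suppose a finite abelian group $\Delta$ of order greater than $24D$ acts faithfully on both curves, and that $u$ is equivariant. Then $u$ restricts to an isogeny $Y'_\Delta \to Y_\Delta$.
\end{lemma}

\begin{proof}
If $Y$ has genus $1$, so does $Y'$, and the assertion is clear. Suppose $Y$ has genus $0$. The fibre of $u$ over a fixed point of $\Delta$ is a nonempty $\Delta$-stable set with at most $D$ elements. If $Y'$ had genus $1$, a subgroup of index at most $24$ in $\Delta$ would act freely on $Y'$, which is impossible. So $Y'$ has genus $0$, and the fibres over fixed points consist of fixed points.

If $p \nmid \#\Delta$, it follows that $u$ is a monomial in suitable coordinates. Otherwise $u$ is a polynomial, and $u(z+\alpha) - u(z)$ is constant for more than $D$ values of $\alpha$. Then $u(z+w) - u(z) - u(w) + u(0)$ has more than $D$ roots as a polynomial in $w$, so it vanishes. Thus $u - u(0)$ is additive.
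\end{proof}

\begin{lemma} \label{TowerLemma}
Let $T_0 \subsetneq T_1 \subsetneq \cdots$ be an isogeny tower. Let $M/T_0$ be a finite separable extension such that every $MT_i$ has genus at most $1$. Then $M/T_0$ is induced by an isogeny onto the group curve of $T_0$.
\end{lemma}

\begin{proof}
The degrees $[MT_i:T_i]$ are non-increasing, so they have a constant value $D$ for $i \ge i_0$. For such $i$, restriction identifies $\Gal(MT_i/MT_{i_0})$ with the translation group $\Gal(T_i/T_{i_0})$. When this group has order greater than $24D$, Lemma \ref{EquivariantLemma} shows that $MT_i/T_i$ is an isogeny onto the group curve of $T_i$. Hence $MT_i/T_0$ is an isogeny, and so is its subextension $M/T_0$.
\end{proof}

Now let $f \in k(x)$ be separable of degree $d \ge 2$. With $x_i$ as in the Introduction, put $F_i = k(x_i)$ and $F_\infty = \bigcup F_i$. Let $Z_m$ be the Galois closure of $F_m/F_0$. The rule $x_i \mapsto x_{i+1}$ defines an automorphism of $F_\infty$ over $k$. We extend it to an automorphism $\sigma$ of the separable closure of $F_0$.

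\begin{proposition} \label{AffineProp}
If every $Z_m$ has genus at most $1$, then $f$ is dynamically affine.
\end{proposition}

\begin{proof}
Put $Z = \bigcup Z_m$. Call a finite extension $T/F_0$ inside $Z$ a {\em base} if $Z$ is the union of an isogeny tower starting at $T$.

We first show that a base exists. Any $Z_m$ of genus $1$ is one, so suppose all $Z_m$ have genus $0$. Write $G_m = \Gal(Z_m/F_0)$. Choose $m_0$ with $\#G_{m_0} > 60$, and with $G_{m_0}$ of type (3) if that is possible. For $m > m_0$, the kernel $N$ of $G_m \to G_{m_0}$ has index greater than $60$. It is therefore cyclic if $G_m$ has type (1), and trivial if $G_m$ has type (2). If $G_m = U \rtimes \mu$ has type (3), taking commutators shows that $N \subset U$ or $N \supset U$. The latter is impossible, since in this case $p$ divides $\#G_{m_0}$.

Thus $Z_m/Z_{m_0}$ is always abelian. For large $m$ it is an isogeny onto the complement of its branch locus. These branch loci increase with $m$ and have at most two points, so they stabilize. Hence $Z_{m_0}$ is a base.

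If $T$ and $T'$ are bases, choose $Z_m$ containing both. Then $\Gal(Z_m/T)$ and $\Gal(Z_m/T')$ consist of translations of the same group curve, so $T \cap T'$ is a base. There is thus a smallest base $T$. It is Galois over $F_0$, since conjugates of bases are bases.

The field $\sigma Z$ is the Galois closure of $F_\infty/F_1$, so it lies in $Z$. It is the union of an isogeny tower starting at $\sigma T$. By Lemma \ref{TowerLemma}, $\sigma T$ is a base. Hence $T \subset \sigma T$, and this extension is an isogeny. The embedding $\sigma^{-1} : T \to T$ is therefore induced by an isogeny $\varphi$ of the group curve of $T$ to itself. Since $\sigma^{-1}(x_0) = f(x_0)$, the function $\pi = x_0$ satisfies $\pi \circ \varphi = f \circ \pi$.
\end{proof}

\section{Skew Products with Linear Fibres} \label{LinearSection}

Let $\Phi$ be as in Theorem \ref{LinearThm}; here $f$ need not be separable. We work over $\Kbar$. Represent $A$ by a matrix of binary forms of equal degree with no common factor, and let $\Sigma$ be the set of zeros of its determinant.

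Derksen's theorem applies to vector-valued linear recurrences, since the coordinates can be combined into one sequence by using an indeterminate. It also applies to a sequence which is eventually linearly recurrent on each residue class of some modulus, since such a sequence is itself linearly recurrent.

\smallskip
We begin with some reductions. Suppose $a$ is preperiodic. On each residue class of a suitable modulus, $a_n$ is eventually constant, and $b_n$ is obtained by applying the powers of a fixed matrix to a vector. The equations of $V$ then give linear recurrences, so $R(V)$ is $p$-normal. If $f$ and $A$ are defined over a finite field, then $a \in \PP^1(\Fbar)$, so the matrix has finite order and $R(V)$ is eventually periodic.

From now on assume $a$ is not preperiodic, and argue by induction on $s = \dim V$. The case $s = 0$ is trivial. A subset of a fibre is visited at most once, so we may take $V$ irreducible and dominating $\PP^1$.

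Over the complement of $\bigcup_{j<k} f^{-j}(\Sigma)$, the map $\Phi^k$ is the flat base change by $f^k$, composed with an automorphism of each fibre. Let $\cV_k$ be the closure of the cycle obtained there by pulling back $V$, and let $V_k$ be its support. All components of $V_k$ dominate $\PP^1$, and
\begin{equation} \label{Shift}
P_{n+k} \in V \quad \Longleftrightarrow \quad P_n \in V_k \ .
\end{equation}
The number of components of $V_k$ is non-decreasing in $k$, and is at most the number of geometric components of the generic fibre of $V$. It is therefore constant for $k \ge k_0$. By (\ref{Shift}), it suffices to treat each component of $V_{k_0}$ in place of $V$. A component in which the orbit points are not Zariski dense is covered by the induction hypothesis. So we may assume:
\begin{equation} \label{Reduced}
\text{every $V_k$ is irreducible, and the orbit points in $V$ are dense in $V$.}
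\end{equation}
Since $V_k \to V$ is dominant and generically finite, the orbit points in $V_k$ are then dense in $V_k$.

Let $H$ be the hyperplane class of $\PP^r$, and let $L$ be the class of a fibre over $\PP^1$. The fibre degree $\beta = H^{s-1} \cdot L \cdot \cV_k$ is positive and independent of $k$. Put $D_k = H^s \cdot \cV_k$.

\begin{lemma} \label{DegreeLemma}
The numbers $D_k$ are bounded.
\end{lemma}

\begin{proof}
Fix an integer $t > \kappa$, with $\kappa$ as in (\ref{Growth}). Siu's inequality says that a difference $M - N$ of nef classes on an $s$-dimensional projective variety is big if $M^s > s \cdot M^{s-1} \cdot N$ (\cite{Laz}, Theorem 2.2.15; the proof is independent of the characteristic). So if $D_k > s t \beta$, a positive multiple of $H - tL$ has a nonzero section on $V_k$. By (H1), we then have $h(y) \ge t \cdot h(x) - O(1)$ on a dense open subset of $V_k$. That subset contains infinitely many $P_n$, contrary to (\ref{Growth}).
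\end{proof}

Fix a bound $D$ for the $D_k$. Let $q_k$ be the coefficient vector of the Chow form of the generic fibre of $\cV_k$, scaled so that its entries are binary forms in $X = (X_0,X_1)$ with no common factor. The Chow form has degree $\beta$ in each of $s$ hyperplanes, and vanishes when they have a common point on the fibre.

The entries of $q_k$ have degree $D_k$, as one sees by inserting $s$ general hyperplanes. Since $V_k$ is flat over $\PP^1$, the value $q_k(x)$ is the Chow form of the fibre cycle over $x$, for every $x$. Thus $(x,y) \in V_k$ if and only if $q_k(x)$ vanishes on all $s$-tuples of hyperplanes through $y$. We write this as
\begin{equation} \label{Incidence}
\Lambda_y\big(q_k(x)\big) \ = \ 0 \ ,
\end{equation}
where $\Lambda_y$ is a linear map independent of $k$.

The adjugate of $A$ acts on Chow forms through a matrix $M(X)$ of binary forms, whose determinant vanishes only on $\Sigma$. Write $f = [f_0:f_1]$, and for a vector $q$ of binary forms put
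\begin{equation*}
(Tq)(X) \ = \ M(X) \, q\big(f_0(X), f_1(X)\big) \ .
\end{equation*}
The operator $T$ is linear and injective, and
\begin{equation} \label{TrueRecursion}
T q_k \ = \ c_k \, q_{k+1}
\end{equation}
for a binary form $c_k$. The entries of $q_k(f_0,f_1)$ have no common factor, so $c_k$ divides $\det M$. After rescaling the $q_k$, we can assume that the $c_k$ lie in a finite set.

If $c_k$ were periodic, (\ref{TrueRecursion}) would be a linear recurrence. The next lemma replaces $c_k$ by an eventually periodic sequence, at the cost of allowing common factors.

\begin{lemma} \label{PeriodicLemma}
There are an index $k_1$, an eventually periodic sequence $(c'_k)_{k \ge k_1}$ of divisors of $\det M$, and nonzero binary forms $u_k$ of degree at most $D$, such that the vectors $q'_k = u_k q_k$ have degree at most $D$ and satisfy
\begin{equation} \label{NewRecursion}
T q'_k \ = \ c'_k \, q'_{k+1} \qquad (k \ge k_1) \ .
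\end{equation}
Moreover, the zeros of all the $u_k$ lie in one finite subset of $\PP^1$.
\end{lemma}

\begin{proof}
View $[q_k]$ as a point in the disjoint union of the projective spaces of vectors of degrees $0, 1, \ldots, D$. The Zariski closures of the sets $\{[q_j] : j \ge k\}$ decrease, so they equal a fixed closed set $S$ for $k \ge k_1$.

Let $S'$ be an irreducible component of $S$. There are finitely many possibilities for $c_j$ and finitely many components. So we can choose a form $c = c(S')$ and a component $S''$ such that
\begin{equation*}
\{ [q_j] \in S' : j \ge k_1, \ c_j = c, \ [q_{j+1}] \in S'' \}
\end{equation*}
is dense in $S'$. Divisibility of $Tq$ by $c$ is a linear condition on $q$, so it holds on all of $S'$. The linear map $q \mapsto Tq/c$ is injective, so it defines a morphism on all of $S'$, with image in $S''$.

Start with $q'_{k_1} = q_{k_1}$ and a component containing it, and apply these maps repeatedly. The rule $S' \mapsto S''$ is a self-map of a finite set, so the resulting forms $c'_k$ are eventually periodic. This gives (\ref{NewRecursion}), with $\deg q'_k \le D$. By induction $q'_k$ is proportional to $q_k$ over the field of rational functions. As $q_k$ has no common factor, $q'_k = u_k q_k$ for a nonzero form $u_k$.

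Comparing (\ref{TrueRecursion}) and (\ref{NewRecursion}) gives
\begin{equation*}
c'_k \, u_{k+1} \ = \ c_k \cdot u_k(f_0,f_1) \ .
\end{equation*}
Fix $i$ with $d^i > D$. Suppose $u_k$ vanishes at a point $\xi \notin f(\Sigma) \cup \cdots \cup f^i(\Sigma)$. The forms $c_j$ and $c'_j$ vanish only on $\Sigma$, so the divisor of $u_{k+i}$ contains $(f^i)^*(\xi)$. This divisor has degree $d^i > D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LinearThm}]
We may assume (\ref{Reduced}). Choose $j$ so that no $u_k$ vanishes at $a_j$, and fix homogeneous coordinates for $a_j$. By (\ref{Shift}) and (\ref{Incidence}), for $k \ge k_1$ we have
\begin{equation*}
j + k \in R(V) \quad \Longleftrightarrow \quad \Lambda_{b_j}\big(q'_k(a_j)\big) = 0 \ .
\end{equation*}
Let $m$ be an eventual period of the sequence of components in the proof of Lemma \ref{PeriodicLemma}. On each residue class modulo $m$, the passage from $q'_k$ to $q'_{k+m}$ is eventually given by a fixed linear map $q \mapsto T^m q/c$. This map acts injectively on the finite-dimensional space of vectors of the given degree for which all its iterates have polynomial entries. Thus $\Lambda_{b_j}(q'_k(a_j))$ is linearly recurrent, and $R(V)$ is $p$-normal by Derksen's theorem.

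If $f$ and $A$ are defined over a finite field, we can take $T$ and the divisors of $\det M$ over a finite field as well. The linear maps just described then have finite order, so $R(V)$ is eventually periodic.
\end{proof}

\section{Towers of Genus at Most One} \label{TowerSection}

Let $f \in K(x)$ be separable and not dynamically affine. By Proposition \ref{AffineProp}, some $Z_m$ has genus at least $2$, and this remains true over any algebraically closed field $k \supset K$. Fix $D \ge d$. Choose $e_0$ so that every finite group of order greater than $e_0$ has an abelian subgroup of order greater than $24D$.

Castelnuovo's inequality (\cite{St}, Theorem 3.11.3) says that a function field generated by two subfields, of genera $g_1, g_2$ and indices $n_1, n_2$, has genus at most $n_1 g_1 + n_2 g_2 + (n_1-1)(n_2-1)$. Applying it repeatedly gives the following fact.

\begin{itemize}
\item[$(*)$] If $B/F_0$ is finite and separable, and $BF_m$ has genus at most $1$, then the Galois closure of $BF_m/B$ has genus bounded in terms of $d$ and $m$.
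\end{itemize}
Indeed, that Galois closure is generated by at most $d^m$ fields of genus at most $1$, each of index at most $(d^m)!$.

\begin{proposition} \label{InfiniteProp}
Let $F_0 = B_0 \subsetneq B_1 \subsetneq \cdots$ be an infinite chain of separable extensions, each of degree at most $D$. If every $B_j F_i$ has genus at most $1$, then for each $m$ we have $[B_j F_m : B_j] \le e_0$ for all large $j$.
\end{proposition}

\begin{proof}
Put $B = \bigcup B_j$, and let $N_{ij}$ be the Galois closure of $B_j F_i/B_j$. For fixed $i$, the set of conjugates of $x_i$ over $B_j$ and the Galois group acting on it are independent of $j$ once $j$ is large. For such $j$, the fields $N_{ij}$ form a chain of separable extensions with
\begin{equation*}
[N_{i,j+1} : N_{ij}] \ = \ [B_{j+1} : B_j] \ \ge \ 2 \ .
\end{equation*}
Their genera are bounded by $(*)$, so by the Riemann--Hurwitz formula they are at most $1$. It follows that every function field inside the Galois closure of $BF_\infty/B$ has genus at most $1$.

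Suppose the assertion fails for $m$. Then the eventual group $\Gal(N_{mj}/B_j)$ has order greater than $e_0$. It acts faithfully and compatibly on the fields $N_{mj}$ for $j \ge j_0$, say. Applying Lemma \ref{EquivariantLemma} to a large abelian subgroup shows that these fields form an isogeny tower. Put $T = N_{mj_0}$. By Lemma \ref{TowerLemma}, every $TF_i/T$ is an isogeny, and in particular is Galois.

Choose $i$ so that $[TF_i : F_i]$ is minimal. For each $t$, the fields $TF_i$ and $F_{i+t}$ are then linearly disjoint over $F_i$. The Galois extension $TF_{i+t}$ of $TF_i$ therefore contains all conjugates of $x_{i+t}$ over $F_i$. So it contains $\sigma^i Z_t$. Hence every $Z_t$ has genus at most $1$, a contradiction.
\end{proof}

\begin{corollary} \label{FiniteCor}
Take $k = \Kbar$. For each $m$ there is a constant $\ell(m)$ with the following property. Let $B/F_0$ be separable with steps at most $D$, let every $BF_i$ have genus at most $1$, and suppose $[B:F_0] \ge \ell(m)$. Then

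$(1)$ $[BF_m : B] \le e_0;$

$(2)$ for each conjugate $x'_m$ of $x_m$ over $B$, the field $k(x_m,x'_m)$ has genus at most $1$.
\end{corollary}

\begin{proof}
Suppose (1) fails for fields $B^{(\nu)}$ whose degrees tend to infinity. Write each as the top of a strictly increasing chain $(B_j^{(\nu)})$ with steps at most $D$. The lengths of these chains tend to infinity, and $[B_j^{(\nu)} F_m : B_j^{(\nu)}] > e_0$ for every member of each chain.

For fixed $J$, the fields $B_j^{(\nu)} F_i$ with $i, j \le J$ give a diagram of curves of genus at most $1$ and morphisms of bounded degree. Such a diagram is described by boundedly many coefficients. The degrees, separability, commutativity, and the property that a field is the compositum of two others are all constructible conditions on these coefficients. Taking an ultraproduct over $\nu$ therefore gives an infinite chain, over an ultrapower of $k$, which contradicts Proposition \ref{InfiniteProp}.

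For (2), the Galois closure of $BF_m/B$ is a separable extension of $k(x_m,x'_m)$ of degree at least $[B:F_0]/d^{2m}$. Its genus is bounded by $(*)$, so the Riemann--Hurwitz formula gives (2) when $[B:F_0]$ is large.
\end{proof}

To pass from the bound $e_0$ to an actual inclusion of fields, we use the arithmetic of $K$. For $m \ge 1$, let $\cT_m$ be the finite set of irreducible components of the curve $f^m(z) = f^m(w)$ which
\begin{itemize}
\item are not contained in the curve $f^{m-1}(z) = f^{m-1}(w)$,
\item have geometric genus at most $1$, and
\item have at most $e_0$ conjugates over $K$.
\end{itemize}
Since $f$ is separable, each member of $\cT_m$ is defined over a separable extension of $K$ of degree at most $e_0$.

\begin{lemma} \label{EmptyLemma}
The set $\cT_m$ is empty for some $m$.
\end{lemma}

\begin{proof}
The map $(f,f)$ sends $\cT_{m+1}$ into $\cT_m$. If all these finite sets are nonempty, there is a sequence $\Gamma_i \in \cT_i$ with $(f,f)(\Gamma_{i+1}) = \Gamma_i$. The $\Gamma_i$ are distinct, by the first condition. Write their nested function fields as $M_i = k(x_i,x'_i)$, with $x_0 = x'_0$, and put
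\begin{equation*}
\delta_i \ = \ [M_i : k(x_i)] \ = \ [M_i : k(x'_i)] \ .
\end{equation*}
Adjoining $x'_1, \ldots, x'_i$ in turn shows that $M_i/k(x_i)$ has steps at most $d$. The same holds for $M_i/k(x'_i)$.

Fix $m$ with $d^m \ge e_0^2$. If $\delta_i \ge \ell(m)$, Corollary \ref{FiniteCor} shows that $x_{i+m}$ and $x'_{i+m}$ each have degree at most $e_0$ over $M_i$. In that case
\begin{equation*}
\delta_{i+m} \ \le \ e_0^2 \, d^{-m} \, \delta_i \ \le \ \delta_i \ .
\end{equation*}
In all cases $\delta_{i+m} \le d^m \delta_i$. So the $\Gamma_i$ have bounded bidegree. Every point $(\xi,\eta)$ on them satisfies $\hat h(\eta) = \hat h(\xi)$, and this contradicts Lemma \ref{NorthcottLemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FieldThm}]
Choose $m$ with $\cT_m$ empty, and put $\ell = \ell(m)$. Suppose $[B:K(x_0)] \ge \ell$ but $x_1 \notin B$. By regularity, extending constants to $\Kbar$ preserves all the degrees involved. Hence $x_m$ has a conjugate $x'_m$ over $\Kbar B$ with $f^{m-1}(x'_m) \ne x_1$.

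The locus $\Gamma$ of $(x_m,x'_m)$ is a component of $f^m(z) = f^m(w)$ satisfying the first condition in the definition of $\cT_m$. It satisfies the second by Corollary \ref{FiniteCor}(2). The minimal polynomial of $x_m$ over $B$ has degree at most $e_0$, by Corollary \ref{FiniteCor}(1). Each automorphism of $\Kbar/K$ extends to one fixing $B(x_m)$, so each conjugate of $\Gamma$ is the locus of $(x_m,x''_m)$ for a root $x''_m$ of that polynomial. Thus $\Gamma \in \cT_m$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{MainThm}} \label{MainSection}

In characteristic $p$, a curve of genus at least $2$ can have infinitely many rational points. We first show that such curves cannot occur in a tower above an orbit of $f$.

\begin{proposition} \label{GenusProp}
Let $f \in K(x)$ be separable and not dynamically affine, and let $a \in \PP^1(K)$ have infinite orbit. Let $B/K(x_0)$ be finite and separable. Suppose that for each $i$, the field $B(x_i)$ is the function field of a geometrically integral curve having infinitely many $K$-points at which $x_i$ takes a value in the orbit of $a$. Then $B$ has geometric genus at most $1$.
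\end{proposition}

\begin{proof}
Suppose the genus is at least $2$. Take $k = \Kbar$ and put $Y_i = kB(x_i)$. The degrees $[Y_i : F_i]$ are non-increasing. After shifting the indices, we may assume that they are constant.

By (S1) and (S4), the fields $Y_i$ and the inclusions between them descend to $\Fbar$. Choose $m$ so that $Z_{m-1}$ has genus at least $2$, and let $N$ be the Galois closure of $Y_m/Y_0$. Then $N = kN^0$ for a function field $N^0$ over $\Fbar$. Since $Y_0$ and $F_m$ are linearly disjoint over $F_0$, the field $N$ contains $Z_m$. It therefore contains both $Z_{m-1}$ and $\sigma Z_{m-1}$.

By the consequence of (S3) noted in \S\ref{BackgroundSection}, these two subfields come from subfields of $N^0$. By (S4), the group $\Gal(Z_{m-1}/F_0)$ and the isomorphism $\sigma : Z_{m-1} \to \sigma Z_{m-1}$ are defined over $\Fbar$. In particular, $F_0$ is generated over $k$ by an element of $N^0$. After conjugating $f$ by a linear fractional transformation, we can take this element to be $x_0$. Then $x_1 = \sigma x_0$ also lies in $N^0$.

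Thus $f$, the smooth projective curve $Y$ with function field $Y_0$, and the map $x_0 : Y \to \PP^1$ are all defined over a finite field $\FF_q$. Enlarge $K$ so that it contains $\FF_q$ and these identifications are defined over it. By (S2), for each $j$ there is an $n$ with $f^n(a) \in K^{p^j}$.

The point $a$ is transcendental over $\FF_q$, since its orbit is infinite. As $f$ is separable, $\FF_q(a)$ is separable over $\FF_q(f^n(a))$. Hence
\begin{equation*}
a \ \in \ \FF_q\big(f^n(a), a^{p^j}\big) \ \subset \ K^{p^j} \ .
\end{equation*}
This holds for all $j$, which is impossible because $\bigcap_j K^{p^j}$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
In case $(A)$, the centre $[0:0:1]$ of the pencil is totally invariant, so we may assume the orbit avoids it. In both cases the orbit projects to an orbit $a_n = f^n(a)$.

Suppose $a$ is preperiodic. If $P$ is preperiodic there is nothing to prove. Otherwise the $P_n$ are distinct and eventually cycle through finitely many fibres. Each fibre is either contained in $V$ or meets it in a finite set, so $R(V)$ is eventually periodic.

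Now suppose $a$ is not preperiodic. In case $(A)$ use the coordinates of \S\ref{BackgroundSection}. Then in both cases $\Phi = (f(x), g(x,y))$, with $e = \deg_y(g) \le d$, and (\ref{Growth}) holds. Discarding an initial segment of the orbit, we can assume that no $a_n$ lies in $\Sigma$.

It suffices to show that an irreducible curve $C$ with $R(C)$ infinite is periodic. Indeed, if its period is $m$, then $R(C) + m \subset R(C)$, so $R(C)$ is a finite union of progressions. Note that $C$ is horizontal.

Put $C_0 = C$. Inductively choose an irreducible component $C_{k+1}$ of the preimage of $C_k$ which contains infinitely many orbit points. Each $C_k$ is horizontal, and is dominated by $C_{k+1}$. Since its $K$-points are dense, $C_k$ is defined over $K$ and geometrically integral. If two of the $C_k$ coincide then $C$ is periodic. We assume they are distinct, and seek a contradiction.

\smallskip
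First suppose $e = 1$. As in \S\ref{LinearSection}, after replacing $C$ by a suitable $C_{k_0}$ we may assume that (\ref{Reduced}) holds, so $C_k = V_k$. By Lemma \ref{DegreeLemma}, the bidegrees of the $C_k$ are at most $(\delta,\delta)$ for some $\delta$. Fix $i$ with $d^i > 2\delta^2$. For $j$ large, $P_j$ has $d^i$ distinct preimages under $\Phi^i$, whose first $i$ iterates stay off the fibres over $\Sigma$. If $n \ge j$ lies in $R(C)$, all these preimages lie on $C_{n-j+i}$. Two such values of $n$ give distinct curves with more than $2\delta^2$ common points, which is impossible.

\smallskip
Henceforth $2 \le e \le d$. Write $\Omega_k = K(C_k) = K(x_k,y_k)$, so that
\begin{equation*}
f(x_{k+1}) = x_k \ , \qquad g(x_{k+1},y_{k+1}) = y_k \ .
\end{equation*}
Since $\Phi$ is separable, it is \'etale at the generic points of all but finitely many $C_k$. Hence $\Omega_{k+1}/\Omega_k$ is separable for large $k$, and the inseparable degree of $\Omega_k/K(x_k)$ is bounded.

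Let $E_k$ be the separable closure of $K(x_k)$ in $\Omega_k$, and put $\delta_k = [E_k : K(x_k)]$. The equation for $y_{k+1}$ gives
\begin{equation} \label{StepBound}
[E_{k+1} : E_k(x_{k+1})] \ \le \ e \ .
\end{equation}
Since $E_k(x_{k+i}) \subset \Omega_{k+i}$ for each $i$, Proposition \ref{GenusProp} shows that every $E_k$ has geometric genus at most $1$. By (\ref{StepBound}), the chain
\begin{equation*}
K(x_k) \ \subset \ E_0(x_k) \ \subset \ E_1(x_k) \ \subset \ \cdots \ \subset \ E_k
\end{equation*}
has steps at most $D = \max(d,\delta_0)$. So Theorem \ref{FieldThm} applies to $E_k/K(x_k)$, with a constant $\ell$ independent of $k$.

If $\delta_k \ge \ell$, we conclude that $x_{k+1} \in E_k$. Then $[E_k : K(x_{k+1})] = \delta_k/d$, and (\ref{StepBound}) gives
\begin{equation*}
\delta_{k+1} \ \le \ \frac{e}{d} \cdot \delta_k \ \le \ \delta_k \ .
\end{equation*}
In all cases $\delta_{k+1} \le e \delta_k$. Hence the $\delta_k$ are bounded, and so is the degree of $x_k$ on $C_k$. Applying (H2) and (\ref{Growth}) to the orbit points on $C_k$ gives $\deg(y_k) \le \kappa \deg(x_k)$. The $C_k$ therefore have bounded bidegree.

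Finally, $f$ has infinitely many periodic points, so infinitely many of its cycles avoid $\Sigma$. Fix such a cycle. On the union of the fibres above it, $\Phi$ is a morphism, and
\begin{equation*}
h(y) \ \le \ \frac{1}{e} \cdot h\big(g(x,y)\big) + O(1) \ .
\end{equation*}
The map $\Phi^k$ sends the points of $C_k$ in these fibres into the finite set of points of $C_0$ in these fibres. Since $e \ge 2$, their heights are bounded independently of $k$. By Lemma \ref{NorthcottLemma} there are only finitely many distinct $C_k$, which is the required contradiction.
\end{proof}

\section{Examples} \label{ExamplesSection}

In the following examples $K = \FF_p(t)$. Recall that for $n \ge 0$, the polynomial $(z+1)^n - z^n - 1 \in \FF_p[z]$ is zero exactly when $n$ is a power of $p$.

\medskip
\noindent{\bf Example 1.} Sums of powers of $p$ cannot be omitted from Theorem \ref{LinearThm}, whatever $f$ may be. Suppose the orbit of $a$ avoids $0$ and $\infty$. On an affine chart, put
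\begin{equation*}
\Phi(x,y_1,y_2,y_3) \ = \ \big(f(x), \ (t+1) x y_1, \ t x y_2, \ x y_3\big) \ .
\end{equation*}
Take $P = (a,1,1,1)$, and let $V$ be the hyperplane $y_1 = y_2 + y_3$. At time $n$, the function $y_1 - y_2 - y_3$ equals $a_0 \cdots a_{n-1} \big((t+1)^n - t^n - 1\big)$. Thus $R(V) = \{1, p, p^2, \ldots\}$.

\medskip
\noindent{\bf Example 2.} Theorem \ref{MainThm} can fail over a dynamically affine base. The following is a form of a construction in \cite{CGLN}. Put $f(x) = x^p + tx$ and
\begin{equation*}
\Phi(x,y) \ = \ \big(f(x), f(y) + y\big) \ .
\end{equation*}
This extends to a separable endomorphism of $\PP^2$ of the form $(A)$. Take $a = t^2$ and $P = (a,a)$, and let $V$ be the line $y = x + a$. Since $f$ is additive, $n \in R(V)$ if and only if the operator $(f+1)^n - f^n - 1$ kills $a$. The polynomials $f^i(a)$ have distinct degrees in $t$, so they are linearly independent over $\FF_p$. Again $R(V) = \{1, p, p^2, \ldots\}$.

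\medskip
\noindent{\bf Example 3.} If $f$ is dynamically affine, the critical values of all its iterates lie in one finite set, because isogenies are unramified. For $p$ odd, the critical point $0$ of $x^2 + t$ has infinite orbit. Hence Theorem \ref{MainThm} applies to
\begin{equation*}
\Phi(x,y) \ = \ \big(x^2 + t, \ y^2 + \lambda(x) y + \mu(x)\big)
\end{equation*}
for all polynomials $\lambda, \mu$ of degrees at most $1$ and $2$ respectively. These maps are polarized, so there is no second rate of height growth to compare with. All their return sets are nevertheless finite unions of arithmetic progressions.

\end{document}
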